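\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\br}{\mathbb{R}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\bq}{\mathbb{Q}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\Ball}{\mathsf{B}}
\newcommand{\lb}{\underline{\beta}}
\newcommand{\ub}{\overline{\beta}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{The range of the Beurling dimension of exponential frames}
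\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which numbers occur as Beurling dimensions of Fourier frames for large classes of affine IFS measures. For separated singular self-similar measures, under a mild arithmetic condition, they fill a closed nondegenerate interval ending at the Hausdorff dimension, as soon as one frame exists. The interval starts at $0$ if the Fourier transform of the measure does not decay, but not in general. We prove that the Bernoulli convolution with ratio $1/\rho<1/2$ has a Fourier frame whenever $\rho$ is not an algebraic integer, and that for almost all such $\rho$ the interval starts at a positive number.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\mu$ be a compactly supported Borel probability measure on $\br^d$. Write $e_t(x)=e^{2\pi it\cdot x}$ and $\widehat\mu(t)=\int e_t\,d\mu$. A countable set $\Lambda\subset\br^d$ is a {\it frame spectrum} for $\mu$ if, for some $m,M>0$,
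$$m\|f\|^2\le\sum_{\lambda\in\Lambda}|\ip f{e_\lambda}|^2\le M\|f\|^2,\quad(f\in L^2(\mu)).$$
It is a {\it Bessel spectrum} if the second inequality holds, and a {\it spectrum} if the $e_\lambda$ form an orthonormal basis. For Lebesgue measure on an interval, frame spectra have positive and finite Beurling densities. For fractal measures, such as the spectral Cantor measures of Jorgensen and Pedersen \cite{JP}, their size is measured instead by the Beurling dimension $\dim^+$ (Definition \ref{defdim}).

\begin{definition}
Let $R$ be an expanding real $d\times d$ matrix, and let $B\subset\br^d$ have $N\ge2$ elements, with $0\in B$. The {\it affine IFS} $\tau_b(x)=R^{-1}(x+b)$, $b\in B$, has attractor $X=\{\sum_{k\ge1}R^{-k}x_k:x_k\in B\}$. Its {\it invariant measure} $\mu_B$ is the law of this sum when the {\it digits} $x_k$ are independent and uniformly distributed. If $R$ is $\rho$ times an orthogonal matrix, we call $R$ a {\it similarity} and put $s=\log_\rho N$.
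\end{definition}

Dutkay, Han, Sun and Weber \cite[Theorem 3.5]{DHSW} proved that, for a similarity without overlap, every Bessel spectrum of $\mu_B$ satisfies $\dim^+\Lambda\le s$. They also proved that a frame spectrum satisfies $\dim^+\Lambda=s$ provided that
\begin{equation}\label{eqtech}
\sup_{\lambda\in\Lambda}\dist({R^*}^{-p}\lambda,\Lambda)<\infty\quad\text{for some }p\ge1,
\end{equation}
and they expected \eqref{eqtech} to be unnecessary.

Much has been learned since. The upper bound was extended in \cite{HKTW}, and Shi \cite{Shi} bounded $\dim^+\Lambda$ by the upper entropy dimension for any measure. For frame spectra, the Fourier dimension is a lower bound \cite{ILLW}. Dutkay, Emami and Lai \cite{DEL} used the Kadison--Singer theorem to construct Riesz sequences of maximal dimension for a class of self-similar measures. Dai, He and Lai \cite{DHL} found spectra of dimension $0$, so \eqref{eqtech} cannot always be dropped, and An and Lai \cite{AL} did the same for singular self-affine measures generated by Hadamard triples. Intermediate values have been realized for several families of spectral measures; see \cite{LW1,LW2,CWZ}. These constructions of sparse spectra rest on orthogonality relations between exponentials.

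The recent results on the existence of frames are negative. The middle-third Cantor measure has no frame spectrum, and neither does a separated Bernoulli convolution for which a power of $\rho$ is an odd integer \cite{DLT,FSW}; see also \cite{FW}. The non-spectral measures with Fourier frames found by Lai and Wang \cite{LaiW} are of Moran type.

We ask for the set of {\it all} Beurling dimensions of frame spectra, assuming only that one frame spectrum exists. The main result is Theorem \ref{thmain}. For strongly separated similarities in $\br^d$, and for singular self-similar measures on the line with the open set condition, it identifies this set as
$$[\lb(\mu),s],\qquad\text{where }\ \dim_F\mu\le\lb(\mu)<s .$$
Here $\lb(\mu)$ is an exponent defined without reference to frames. There is an arithmetic hypothesis, which on the line holds for all $\rho$ if the digits are rational, and for all but countably many $\rho$ in any case. Thus \eqref{eqtech} cannot be dropped for {\it any} such measure that has a frame. When $\widehat\mu_B$ does not vanish at infinity, in particular for singular measures with integer data, we need no similarity, separation or Hadamard structure, and the interval starts at $0$. The right endpoint is found for an arbitrary measure in Theorem \ref{thgen}.

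Theorem \ref{thex} supplies new measures to which the main theorem applies: the Bernoulli convolution with $\rho>2$ has a frame spectrum whenever $\rho$ is not an algebraic integer. To our knowledge these are the first singular non-spectral Bernoulli convolutions with a Fourier frame. For almost all of them $\lb>0$, so that neither the behavior expected in \cite{DHSW} nor the one found in \cite{DHL,AL} is typical. For transcendental $\rho$ and integer digits we also decide exactly when a frame exists. Remark \ref{remopen} lists what remains open.

Section \ref{secpre} introduces a cone of operators that can be approximated using thin measures in frequency. Section \ref{secdim} proves the results on dimension, the key point being that the projection onto the constants lies in this cone. Section \ref{secex} contains the existence results.

\section{Preliminaries}\label{secpre}

We write $\Ball(x,r)$ for the closed ball. Weak convergence of operators refers to the weak operator topology. On bounded sets it agrees with the weak* topology, which comes from the duality with the trace class.

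Let $P_tf=\ip f{e_t}e_t$, so that $P_0$ is the projection of $L^2(\mu)$ onto the constants. As in the theory of frame measures \cite{DHW}, a positive measure $\sigma$ on $\br^d$ defines $S_\sigma=\int P_t\,d\sigma(t)$. If $\sigma$ is finite, then $S_\sigma$ is compact and has kernel $\widehat\sigma(x-y)$.

\begin{definition}\label{defcone}
For $\alpha>0$ put
$$[\sigma]_\alpha=\sup\{h^{-\alpha}\sigma(\Ball(x,h)):x\in\br^d,\ h\ge1\}.$$
Let $\K_\alpha$ be the set of bounded operators which, for every $\epsilon>0$, lie in the weak* closure of $\{S_\sigma:\sigma\text{ finite},\ [\sigma]_\alpha\le\epsilon\}$. We call $\alpha\in(0,d)$ {\it admissible} if there are finite positive measures $\sigma_n$ with
$$\|S_{\sigma_n}\|\le1,\qquad[\sigma_n]_\alpha\to0,\qquad\inf_n\int|\widehat\mu|^2\,d\sigma_n>0.$$
\end{definition}

Clearly $\K_\alpha$ is a weak* closed convex cone, invariant under $S\mapsto e_tS\overline{e_t}$. If $\alpha$ is admissible, so is every number in $(\alpha,d)$.

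Our first proposition turns operators in the cone into sparse frames. It uses the theorem of Freeman and Speegle \cite[Theorem 1.3]{FS}: {\it if $\Psi$ is a bounded measurable map from a $\sigma$-finite measure space with measurable points into a separable Hilbert space, and $\int|\ip f{\Psi(t)}|^2$ is comparable to $\|f\|^2$, then some sequence $(\Psi(t_i))$, possibly with repetitions, is a frame.}

\begin{proposition}\label{prsyn}
Let $0\le\alpha_0<d$. Suppose that $S_1,S_2,\dots$ are compact operators that belong to $\K_\alpha$ for all $\alpha\in(\alpha_0,d)$, and that $mI\le\sum_jS_j\le MI$ with $m>0$. Then $\mu$ has a frame spectrum $\Lambda$ with $\dim^+\Lambda\le\alpha_0$.
\end{proposition}

\begin{proof}
On the compact operators the weak* topology is the weak topology of a Banach space. The sets in Definition \ref{defcone} are convex, so by Mazur's theorem $S_j$ lies in their norm closures. Take $\alpha_j\downarrow\alpha_0$ and finite measures $\sigma_j$ with
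$$\|S_{\sigma_j}-S_j\|\le m2^{-j-1},\qquad[\sigma_j]_{\alpha_j}\le2^{-j}.$$
Then $\nu=\sum_j\sigma_j$ satisfies $\frac m2I\le S_\nu\le(M+m)I$, and $[\nu]_\alpha<\infty$ for every $\alpha>\alpha_0$.

To keep this sparseness while sampling, we enlarge the Hilbert space. Let $\mathcal Q$ be the set of dyadic cubes of side $2^k$, $k\ge0$, and let $Q_k(t)$ be the cube of side $2^k$ that contains $t$. Put $M_k=1+\sup_t\nu(Q_k(t))$ and
$$w(t)=\sum_{k\ge0}(k+1)^{-1}M_k^{-1/2}\,\delta_{Q_k(t)}\in\ell^2(\mathcal Q).$$
Then $\|w(t)\|^2\le2$, and Cauchy--Schwarz gives $\int|\ip c{w(t)}|^2d\nu\le2\|c\|^2$.

Give $\br^d\sqcup\mathcal Q$ the measure $\nu$ on $\br^d$ and counting measure on $\mathcal Q$. Set $\Psi(t)=e_t\oplus w(t)$ and $\Psi(Q)=0\oplus\delta_Q$. The map
$$f\oplus c\mapsto\big(\ip f{e_t}+\ip c{w(t)},\ c\big)$$
from $L^2(\mu)\oplus\ell^2(\mathcal Q)$ to $L^2(\nu)\oplus\ell^2(\mathcal Q)$ is bounded above and below. So the Freeman--Speegle theorem applies. Let $(t_i)$ be the sampling points that lie in $\br^d$.

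Testing on $f\oplus0$ shows that $(e_{t_i})$ is a frame for $L^2(\mu)$. Testing on $0\oplus\delta_Q$ shows that a cube of side $2^k$ contains $t_i$ for at most $C(k+1)^2M_k$ indices $i$. In particular the multiplicities are bounded, and $\Lambda=\{t_i\}$ has the required properties.
\end{proof}

\begin{definition}
We call the IFS {\it separated} if $R$ is a similarity and one of the following holds:
\begin{enumerate}
\item the sets $\tau_b(X)$ are pairwise disjoint;
\item $d=1$, $N<\rho$, and the open set condition holds.
\end{enumerate}
\end{definition}

For the rest of this section the IFS is separated and $\mu=\mu_B$. We recall some standard facts; see \cite[Chapter 9]{Fal} and \cite{Sch}. In both cases $s<d$ and the open set condition holds. The measure $\mu$ is the restriction to $X$ of $s$-dimensional Hausdorff measure $\Hs$, which we normalize by $\Hs(X)=1$. For $w\in B^k$ put $\tau_w=\tau_{w_1}\circ\dots\circ\tau_{w_k}$, and call $X_w=\tau_w(X)$ a {\it cylinder of level} $k$. Almost every $x\in X$ has unique digits $x_k$, and we write $x^{(k)}=\sum_{j\ge1}R^{-j}x_{k+j}$. Moreover:
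\begin{itemize}
\item[(O1)] A ball of radius $C\rho^{-k}$ meets at most $K(C)$ cylinders of level $k$.
\item[(O2)] There is an open set $O$ with $\mu(O)=1$ such that the sets $\tau_w(O)$, $w\in B^k$, are disjoint, and $\tau_w(O)$ meets no cylinder of level $k$ other than $X_w$.
\end{itemize}

Put $A(z)=\Hs(X\cap(X-z))$. The next lemma is close to results of Elekes, Keleti and M\'ath\'e \cite{EKM}.

\begin{lemma}\label{lemtr}
There are $\eta>0$ and a finite set $E\subset\br^d$ with the following properties.
\begin{enumerate}
\item $A(z)\le1-\eta$ for all $z\ne0$.
\item For every $v\in\br^d$ and almost every $x\in X$ such that $y=x+v\in X$, we have $y^{(k)}-x^{(k)}\in E$ for a set of $k$ of lower density at least $\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Fix $\gamma>0$ and let $|z|\ge\gamma$. Let $x_0\in X$ maximize $x\cdot z$. If $|x-x_0|<\gamma$, then $(x+z)\cdot z>x_0\cdot z$, so $x+z\notin X$. Hence $A(z)\le1-\eta(\gamma)$ for some $\eta(\gamma)>0$. It remains to treat small $z$.

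If the sets $\tau_b(X)$ are disjoint, then $A(z)=A(Rz)$ whenever $|z|$ is less than the smallest distance between them, and we are done.

If $d=1$, then $X$ has empty interior, so it has a gap $(p,q)\subset O$ with $p,q\in X$. Put $\gamma=(q-p)/2$. For $0<|z|<\gamma$, choose $k\ge0$ with $\gamma/\rho\le|R^kz|<\gamma$. Let $Z$ be a cylinder of fixed level and of diameter less than $\gamma/\rho$, containing $p$ if $R^kz>0$ and $q$ otherwise. Then $Z+R^kz\subset(p,q)$. By (O2), $\tau_w(Z)+z$ misses $X$ for all $w\in B^k$. So $A(z)\le1-\mu(Z)$.

(2) Fix a cylinder $X_{w_0}\subset O$, and fix $k_0$ such that $Y=R^{-k_0}X$ has diameter less than $\dist(X_{w_0},\br^d\setminus O)$. We claim that the bounded set
$$E_0=\{z:\Hs((Y+z)\cap X)\ge(1-\eta/2)\Hs(Y)\}$$
is finite. Otherwise there are $z_n\in E_0$ with $z_n\to z$ and $z_n\ne z$. Since $Y+z$ is closed, $\mu((Y+z_n)\setminus(Y+z))\to0$. Therefore
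$$\Hs((Y+z_n)\cap(Y+z))\ge(1-\eta/2-o(1))\Hs(Y),$$
which contradicts (1).

Now let $Z_k$ be the cylinder of level $k$ that contains $x$. By martingale convergence, for almost every $x\in X\cap(X-v)$,
\begin{equation}\label{eqdens}
\Hs((Z_k+v)\cap X)/\Hs(Z_k)\to1.
\end{equation}
Suppose that $k$ is large and that the digits of $y^{(k)}$ begin with $w_0$. For almost every $x$, such $k$ have density $\mu(X_{w_0})$. Let $w=y_1\dots y_k$. Then $Z_{k+k_0}+v\subset\tau_w(O)$, so this set meets $X$ only inside $X_w$. The map $\tau_w^{-1}$ sends it to $Y+z$, where
$$z=y^{(k)}-x^{(k)}+\sum_{j=1}^{k_0}R^{-j}x_{k+j}.$$
By \eqref{eqdens}, $z\in E_0$. The last sum takes finitely many values, so (2) follows after decreasing $\eta$.
\end{proof}

For $u\in\br^d$ define the partial translation $T_uf(x)=f(x-u)\,1_X(x-u)$ on $L^2(\mu)$. Functions given on a subgroup of $\br^d$ are extended by zero; this preserves positive definiteness.

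\begin{proposition}\label{prT}
Let $g$ be a positive definite function on a countable subgroup of $\br^d$, with $\sum_u|g(u)|1_X(x-u)\le C$ for almost every $x\in X$. Then $T_g:=\sum_ug(u)T_u$ has norm at most $C$, and it belongs to $\K_\alpha$ for every admissible $\alpha$.
\end{proposition}

\begin{proof}
The norm bound is Schur's test. Multiply $g$ by the positive definite functions $\#(F_j\cap(F_j+u))/\#F_j$, where $(F_j)$ is a F\o lner sequence in the subgroup. By dominated convergence, the resulting operators tend weakly to $T_g$. So we may assume that $g$ has finite support.

Let $\psi\in C_c^\infty(\br^d)$ be real with $\|\psi\|_{L^2(dx)}=1$. Put $\varphi=|\widehat\psi|^2$ and $\psi_x(y)=\psi(x-y)$. For a finite measure $\sigma$, let $\sigma^{(q)}$ be $N^q$ times the image of $\varphi*\sigma$ under ${R^*}^q$. Then
\begin{equation}\label{eqker}
\widehat{\sigma^{(q)}}(z)=N^q\,\widehat\varphi(R^qz)\,\widehat\sigma(R^qz),\qquad[\sigma^{(q)}]_\alpha\le N^q[\sigma]_\alpha,
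\end{equation}
and $\widehat\varphi$ has compact support. With $a_w=R^q\tau_w(0)$ and $f_w=f\circ\tau_w$, Plancherel's theorem gives
$$\ip{S_{\sigma^{(q)}}f}f=N^{-q}\iint\Big|\sum_{w\in B^q}\overline{e_t(a_w)}\,\ip{\psi_{x-a_w}f_w}{e_t}\Big|^2dx\,d\sigma(t).$$
By (O1), for each $x$ at most $K=K(\psi)$ terms of the sum are nonzero. Let $O'=\{x:\supp\psi_x\subset O\}$. By (O2), the sets $a_w+O'$ are disjoint, and on $a_w+O'$ only the term $w$ survives. Hence
\begin{equation}\label{eqbounds}
\|S_{\sigma^{(q)}}\|\le K\|S_\sigma\|,\qquad\ip{S_{\sigma^{(q)}}1}1\ge\int_{O'}\ip{S_\sigma\psi_x}{\psi_x}\,dx.
\end{equation}

Take $\sigma_n$ as in Definition \ref{defcone}. We may assume that $S_{\sigma_n}\to S$ weakly. Then $S\ge0$ and $S\ne0$. As $C_c^\infty(O)$ is dense in $L^2(\mu)$, we can choose $\psi$ with $0\in O'$ and $\ip{S\psi_0}{\psi_0}>0$. Then $c_0:=\int_{O'}\ip{S\psi_x}{\psi_x}dx>0$.

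The operator $\int\overline{e_u(t)}P_t\,d\sigma_n^{(q)}(t)$ has kernel $\widehat{\sigma_n^{(q)}}(x-y-u)$. Its norm is at most $K$, by Cauchy--Schwarz and \eqref{eqbounds}. Along a subsequence of $n$, it converges weakly to an operator $U_{u,q}$, for all $q$ and all $u\in\supp g\cup\{0\}$. The trigonometric polynomial $p=\sum_ug(u)\overline{e_u}$ is nonnegative, and $[p\,\sigma_n^{(q)}]_\alpha\to0$ as $n\to\infty$. Therefore
\begin{equation}\label{eqU}
\sum_ug(u)U_{u,q}\in\K_\alpha.
\end{equation}

Next, pass to a subsequence of $q$ along which $U_{0,q}\to U$ weakly. By \eqref{eqker}, $\ip{Uf}h=0$ whenever $f$ and $h$ have disjoint compact supports. So $U$ is a multiplication operator. All our kernels depend only on $x-y$, so $\ip{U1_{X_w}}{1_{X_w}}$ depends only on the length of $w$. Hence $U=cI$, and $c\ge c_0$ by \eqref{eqbounds}.

If $f$ vanishes outside $X-u$, then $U_{u,q}f=U_{0,q}T_uf$, because $\Hs$ is translation invariant. If $f$ is supported on a compact set disjoint from $X-u$, then $U_{u,q}f=0=T_uf$ for large $q$. These two kinds of functions span a dense subspace. So $U_{u,q}\to cT_u$ weakly, and \eqref{eqU} gives $cT_g\in\K_\alpha$.
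\end{proof}

\section{Beurling dimension}\label{secdim}

\begin{definition}\label{defdim}
The {\it Beurling dimension} \cite{CKS} of $\Lambda\subset\br^d$ is
$$\dim^+\Lambda=\inf\Big\{\alpha>0:\sup_{x\in\br^d,\,h\ge1}h^{-\alpha}\#(\Lambda\cap\Ball(x,h))<\infty\Big\}.$$
For a measure $\mu$, let $\omega(r)=\sup_x\mu(\Ball(x,r))$ and define
$$\ub(\mu)=\limsup_{r\to0}\frac{\log\omega(r)}{\log r},\qquad\lb(\mu)=\inf\big(\{\alpha:\alpha\text{ admissible}\}\cup\{d\}\big).$$
The {\it Fourier dimension} $\dim_F\mu$ is the supremum of the $a\in[0,d]$ for which $|t|^a|\widehat\mu(t)|^2$ is bounded.
\end{definition}

For a separated IFS, (O1) gives $\ub(\mu_B)=s$.

\begin{theorem}\label{thgen}
Let $\mu$ be any compactly supported Borel probability measure on $\br^d$.

(a) The Beurling dimensions of the Bessel spectra of $\mu$ are exactly the numbers in $[0,\ub(\mu)]$.

(b) If $\Lambda$ is a frame spectrum, then $\dim_F\mu\le\lb(\mu)\le\dim^+\Lambda$, and every number in $[\dim^+\Lambda,\ub(\mu)]$ is the dimension of a frame spectrum.
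\end{theorem}

\begin{theorem}\label{thmain}
Suppose that $\mu=\mu_B$ has a frame spectrum, and let $\mathcal F$ be the set of Beurling dimensions of all its frame spectra.

(a) If $\widehat\mu$ does not tend to $0$ at infinity, then $\mathcal F=[0,\ub(\mu)]$. Here $R$ and $B$ are arbitrary and overlaps are allowed. This applies whenever $R$ has integer entries, $B\subset\bz^d$, and $\mu$ is not absolutely continuous.

(b) Assume that the IFS is separated and that one of the following holds:
\begin{itemize}
\item[(H1)] no algebraic eigenvalue of $R$ has a Galois conjugate of modulus $1$;
\item[(H2)] $R$ is a scalar matrix and $B\subset\bq^d$.
\end{itemize}
Then
$$\mathcal F=[\lb(\mu),s]\qquad\text{and}\qquad\lb(\mu)<s.$$
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thgen}]
(a) The upper bound is an argument of Shi \cite{Shi}; see also \cite{LL}. Let $\Lambda$ have Bessel bound $M$, and let $f=e_x1_{\Ball(y,r)}$. If $|\lambda-x|\le1/(8r)$, then $|\ip f{e_\lambda}|^2\ge\mu(\Ball(y,r))^2/2$. Hence
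$$\#(\Lambda\cap\Ball(x,1/(8r)))\le2M/\omega(r),$$
and $\dim^+\Lambda\le\ub$.

For the converse we use, as in \cite{DEL}, the theorem of Marcus, Spielman and Srivastava \cite[Corollary 1.5]{MSS}: {\it a finite family of vectors with Bessel bound $1$ and squared norms at most $\delta$ can be partitioned into $r$ families with Bessel bound $(r^{-1/2}+\delta^{1/2})^2$.}

After a dilation and a translation, $\supp\mu\subset[0,\frac12]^d$. On $[-\frac12,\frac12]$ the Fej\'er kernel of order $2n$ is at most $Cn(1+n|z|)^{-2}$. Schur's test for the product of $d$ such kernels shows that $\{0,\dots,n-1\}^d$ has Bessel bound at most $r=\lceil C'n^d\omega(1/n)\rceil$. Note that $n^d\omega(1/n)$ is bounded below. Apply the partition theorem to the vectors $r^{-1/2}e_\lambda$. We obtain $\Gamma_n\subset\{0,\dots,n-1\}^d$ with Bessel bound $4$ and $\#\Gamma_n\ge c/\omega(1/n)$.

A single point has dimension $0$, so let $0<\alpha\le\ub$. Take $0<\alpha_j<\alpha$ with $\alpha_j\to\alpha$. For each $j$ choose $n$ with $\#\Gamma_n>2^{jd}(2n)^{\alpha_j}$. Keep one point of $\Gamma_n$ in each dyadic cube of side $2^j$ that it meets. Let $Q_j$ be a minimal dyadic cube, of side $h_j\ge1$, that contains more than $h_j^{\alpha_j}$ of the points kept. Let $F_j$ be the set of these points. Then $h_j>2^j$, and minimality gives
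$$\#(F_j\cap\Ball(x,h))\le C_dh^\alpha,\quad(x\in\br^d,\ h\ge1).$$

We now translate the sets $F_j$ one after another. As $\ub>0$, the measure $\mu$ has no atoms. By Wiener's theorem, the means of $|\widehat\mu|^2$ over large balls tend to $0$. So we can place $F_j$ in such a way that, with $F_{<j}=\bigcup_{i<j}F_i$,
$$\sum_{\lambda\in F_j,\ \lambda'\in F_{<j}}|\widehat\mu(\lambda-\lambda')|^2\le2^{-j},\qquad\dist(F_j,F_{<j})^\alpha\ge\#F_j+\#F_{<j}.$$
The Gram matrix of $\Gamma=\bigcup_jF_j$ is a block diagonal matrix of norm at most $4$ plus a Hilbert--Schmidt matrix. So $\Gamma$ is a Bessel spectrum. A ball of radius $h$ that meets two of the $F_j$ contains at most $(2h)^\alpha$ points of $\Gamma$. Therefore $\dim^+\Gamma=\alpha$.

(b) The last assertion follows by adding to $\Lambda$ the Bessel spectra just constructed.

If $|\widehat\mu(t)|^2\le C(1+|t|)^{-a}$ and $\alpha<a$, summation over dyadic annuli gives $\int|\widehat\mu|^2d\sigma\le C'[\sigma]_\alpha$. So $\alpha$ is not admissible, and $\dim_F\mu\le\lb$.

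Finally, let $\dim^+\Lambda<\alpha'<\alpha<d$. Let $\nu_n$ be the convolution of counting measure on $\Lambda$ with the uniform probability on $\Ball(0,n)$. Then $mI\le S_{\nu_n}\le MI$, and
$$\nu_n(\Ball(x,h))\le C(n+h)^{\alpha'}\min\{1,(h/n)^d\}\le C'n^{\alpha'-\alpha}h^\alpha.$$
Restricting $\nu_n/M$ to a large enough ball shows that $\alpha$ is admissible. Hence $\lb\le\dim^+\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmain}(a)]
Choose $t_j\to\infty$ such that $e_{t_j}\to\phi$ weakly in $L^2(\mu)$, with $\int\phi\,d\mu\ne0$. We may also assume that $e_{t_j}(R^{-k}b)$ converges for all $k\ge1$ and $b\in B$. Lift $\phi$ to the space of digit sequences. For every $k$ it is a unimodular function of the first $k$ digits times a function of the later ones. By Kolmogorov's zero-one law, $|\phi|$ is a constant $c>0$. This is the classical tameness of infinite convolutions; cf.\ \cite{HMP}.

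The operators $P_{t_j}$ tend weakly to $\ip\cdot\phi\phi$. Fix $\alpha>0$. Given $n$, we can find $n$ points $t_j$ with arbitrarily large indices and with mutual distances greater than $2n^{1/\alpha}$. The uniform probability $\sigma$ on them has $[\sigma]_\alpha\le1/n$. Hence $\ip\cdot\phi\phi\in\K_\alpha$.

Conjugate this operator by $\overline{e_{t_j}}$. Since $\overline{e_{t_j}}\phi\to|\phi|^2=c^2$ weakly, we get $P_0\in\K_\alpha$, and so $P_t\in\K_\alpha$ for all $t$. Apply Proposition \ref{prsyn}, with $\alpha_0=0$, to the operators $P_\lambda$ of the given frame. It gives $0\in\mathcal F$, and Theorem \ref{thgen} gives the rest.

Suppose that the data are integral and $\mu$ is not absolutely continuous. Then the image of $\mu$ in $\br^d/\bz^d$ is not Haar measure. So $\widehat\mu(k)\neq0$ for some $k\in\bz^d\setminus\{0\}$, and $\widehat\mu({R^*}^nk)=\widehat\mu(k)$ for all $n\ge0$.
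\end{proof}

In part (b), $\widehat\mu$ may decay, and then the exponentials tend weakly to $0$. We need three lemmas, none of which assumes that a frame exists. The first rests on the classical singularity of Riesz products.

\begin{lemma}\label{lemthin}
For every separated IFS, $\lb(\mu_B)<s$.
\end{lemma}

\begin{proof}
Fix $b\in B\setminus\{0\}$ and an integer $l$ with $\rho^l\ge3$. In the construction leading to \eqref{eqker}, take $\sigma=\delta_0$, $q=nl$, and $\psi\ge0$ with such small support that $\widehat\varphi(z)=0$ for $|z|\ge|b|/2$. Note that $\widehat\varphi\ge0$. Call the resulting measure $\nu_n$. It has mass $N^q$ and density at most $C\rho^{q(s-d)}$, and $\|S_{\nu_n}\|\le K$ by \eqref{eqbounds}. Put
$$u_j=R^{-jl}b,\qquad Z(t)=\sum_{j=1}^n\cos(2\pi t\cdot u_j),\qquad c=\iint\widehat\varphi(x-y)\,d\mu\,d\mu\in(0,1].$$
We have
$$\int\cos(2\pi t\cdot u_j)|\widehat\mu(t)|^2d\nu_n(t)=N^q\iint\widehat\varphi(R^q(x-y-u_j))\,d\mu\,d\mu\ge\frac cN.$$
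To see the inequality, keep only the pairs with $x_{jl}=b$, $y_{jl}=0$, and the same digits at the other places up to $q$.

Let $\kappa=c/(2NK)$, and let $\sigma_n$ be the restriction of $\nu_n$ to $\{Z\ge\kappa n\}$. Since $Z\le n$ and $\int|\widehat\mu|^2d\nu_n\le K$, we get
$$\int|\widehat\mu|^2d\sigma_n\ge\frac c{2N},\qquad\|S_{\sigma_n}\|\le K.$$

Every nontrivial sum $\sum\epsilon_ju_j$, with $\epsilon_j\in\{0,\pm1\}$, has norm at least $\rho^{-q}|b|/2$. So $\prod_j(1+\theta\cos(2\pi t\cdot u_j))$ has $\nu_n$-integral $N^q$. For $0<\theta\le\frac12$, this product is at least $e^{\theta Z-\theta^2n}$. Taking $\theta=\kappa/2$ gives
$$\sigma_n(\br^d)\le N^qe^{-\kappa^2n/4}=\rho^{q(s-a)},$$
where $a>0$ does not depend on $n$. We also have $\sigma_n(\Ball(x,h))\le Ch^d\rho^{q(s-d)}$. The geometric mean of these two bounds, with weights $1-\alpha/d$ and $\alpha/d$, gives
$$[\sigma_n]_\alpha\le C\rho^{q(s-\alpha-a(1-\alpha/d))}.$$
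Since $s<d$, the exponent is negative for some $\alpha<s$. The measures $\sigma_n/K$ show that this $\alpha$ is admissible.
\end{proof}

Let $V$ be the $\bq$-linear span of $\bigcup_{k\in\bz}R^kB$. Let $L\subset V$ be the set of finite sums $\sum_{j\ge0}R^jd_j$ with $d_j\in B-B$. The use of conjugates in the next lemma is in the spirit of Garsia's separation lemma.

\begin{lemma}\label{lemg}
Suppose that the IFS is separated and satisfies (H1) or (H2). Then there is a positive definite function $g:V\to[0,1]$ with $g(0)=1$ such that:
\begin{enumerate}
\item $\inf_Lg>0$;
\item $g(R^ju)\to1$ as $j\to+\infty$, for every $u\in V$;
\item for the symmetric set $W=\{v\in V:g(\ell+v)\ne0\text{ for some }\ell\in L\}$, there is $K$ with $\#\{v\in W:x+v\in X\}\le K$ for almost every $x\in X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume (H1) first. By Lemma \ref{lemtr}, for almost every $x$, each $v\in V$ with $y=x+v\in X$ can be written as
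\begin{equation}\label{eqv}
v=\sum_{j=1}^kR^{-j}(y_j-x_j)+R^{-k}e,\qquad e\in E\cap V,\quad k\ge1.
\end{equation}
So $v$ lies in the set $\Sigma$ of finite sums $\sum_{j\ge1}R^{-j}d_j$ with $d_j$ in a fixed finite set $D\subset V$. For (3) it is enough to make $W\cap\Sigma$ finite.

The space $V$ is a finitely generated module over the principal ideal domain $\bq[z^{\pm1}]$, with $z$ acting as $R$. Since $R$ is normal, $P(R)^2v=0$ implies $P(R)v=0$ for every polynomial $P$. Thus $V$ is a finite direct sum of copies of $\bq[z^{\pm1}]$ and of number fields $\bq(\xi)$, where $\xi$ is an eigenvalue of $R$ and $z$ acts as $\xi$. We construct a function on each summand and take the product. So we may replace $V,L,D,\Sigma$ by their projections to one summand.

On $\bq[z^{\pm1}]$, let $g$ be the indicator of a subgroup $z^{-J}\bq[z]$ that contains $L$. Then (1) and (2) hold, and $W=z^{-J}\bq[z]$. The elements of $\Sigma$ have degrees bounded above and coefficients in a finite set. So $W\cap\Sigma$ is finite.

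On $\bq(\xi)$, consider the finitely many places $\mathfrak p$ with $|\xi|_{\mathfrak p}<1$. The set $L$ is bounded in each of these completions. Let $g_{\mathfrak p}$ be the normalized autocorrelation of the indicator of a large ball in the completion, and put $g=\prod g_{\mathfrak p}$. Then (1) and (2) hold, and $W$ is bounded at these places. At the places with $|\xi|_{\mathfrak p}>1$, the set $\Sigma$ is bounded by a geometric series. The places with $|\xi|_{\mathfrak p}=1$ are non-archimedean by (H1). There $\Sigma$ is bounded by $\max_{d\in D}|d|_{\mathfrak p}$, which is at most $1$ for all but finitely many $\mathfrak p$. A subset of a number field that is bounded at every place, and bounded by $1$ at almost all places, is finite. So $W\cap\Sigma$ is finite.

Now assume that (H2) holds and (H1) fails. Then $R=\xi I$, and $\xi$ has a conjugate $\zeta$ with $1/\zeta=\bar\zeta$. So the minimal polynomial of $\xi$ is reciprocal, and there is an embedding $\iota:\bq(\xi)\to\br$ with $\iota(\xi)=1/\xi$. Apply $\iota$ coordinatewise to $V\subset\bq(\xi)^d$. The set $\iota(L)$ is bounded. Let $g=g_0\circ\iota$, where $g_0$ is the normalized autocorrelation of the indicator of a large ball in $\br^d$. Then (1) and (2) hold, and $|\iota(v)|\le C$ on $W$.

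Let $x$ be typical, and take $J$ distinct points $y\in X\cap(x+W)$. By Lemma \ref{lemtr}, there is $k$ for which at least $\eta J/(2\#E)$ of them have the same $y^{(k)}$. Any two such points $y,y'$ have different words of first $k$ digits, and
$$\Big|\sum_{j=1}^k\xi^j(y_j-y_j')\Big|=|\iota(y-y')|\le2C.$$
The sum $\sum_{j\le k}\xi^{j-k-1}y_j$ lies in the cylinder of the reversed word $y_k\dots y_1$. So all these cylinders meet one ball of radius $2C\rho^{-k}$, and (O1) bounds $J$.
\end{proof}

\begin{lemma}\label{lemvac}
In the setting of Lemma \ref{lemg}, put $g_n(u)=g(R^nu)$. Then $g_n$ satisfies the hypothesis of Proposition \ref{prT} with $C=KN^n$. A subsequence of $N^{-n}T_{g_n}$ converges weakly to a positive multiple of $P_0$. Consequently $P_0\in\K_\alpha$ for every admissible $\alpha$.
\end{lemma}

\begin{proof}
For $a,a'\in B^n$ put $\ell(a,a')=\sum_{j=1}^nR^{n-j}(a_j-a_j')\in L$. If $u\in V$, $x\in X_a$ and $y=x-u\in X_{a'}$, then
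$$R^nu=\ell(a,a')+v,\qquad v=x^{(n)}-y^{(n)}\in V.$$
If $g_n(u)\ne0$, then $v\in W$. There are $N^n$ choices of $a'$, so the first claim follows from Lemma \ref{lemg}(3). Integrating (3) also gives $\sum_{v\in W}A(v)\le K$.

Let $f$ and $h$ depend only on the first $k$ digits, and let $n\ge k$. The same decomposition gives
$$N^{-n}\ip{T_{g_n}f}h=N^{-2n}\sum_{a,a'\in B^n}f(a')\overline{h(a)}\sum_{v\in W}g(\ell(a,a')+v)A(v).$$
For $f=h=1$, call this number $c_n$. The terms with $v=0$ show that $\inf_Lg\le c_n\le K$.

Replace the first $k$ letters of $a$ and $a'$ by $0$ inside $\ell(a,a')$. This changes $\ell(a,a')$ by $R^{n-k}u$, with $u$ in a fixed finite subset of $V$. Positive definiteness gives
$$|g(z+R^{n-k}u)-g(z)|^2\le2(1-g(R^{n-k}u)),$$
which tends to $0$ uniformly in $z$. After the replacement the sum factors, and therefore
$$N^{-n}\ip{T_{g_n}f}h=c_n\ip f1\ip1h+o(1).$$
The operators are uniformly bounded, so any subsequence along which $c_n$ converges has the required property. The last claim follows from Proposition \ref{prT}.
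\end{proof}

\begin{proof}[Proof of Theorem \ref{thmain}(b)]
By Lemma \ref{lemthin}, $\lb<s$. By Lemma \ref{lemvac}, $P_t\in\K_\alpha$ for all $t$ and all $\alpha\in(\lb,d)$. Apply Proposition \ref{prsyn} to the operators $P_\lambda$ of the given frame. It produces a frame spectrum of dimension at most $\lb$. Theorem \ref{thgen} now gives $\mathcal F=[\lb,s]$.
\end{proof}

\section{Examples}\label{secex}

Put $\gamma_\theta=(e^{2\pi i\theta\cdot b})_{b\in B}\in\bc^B$ and $m_B(\theta)=\frac1N\sum_be^{2\pi i\theta\cdot b}$. We give $\bc^B$ the inner product of the uniform probability. Thus $m_B(\theta)=0$ means that $\gamma_\theta$ is orthogonal to the constants.

\begin{theorem}\label{thex}
(a) Let $d=1$, $B=\{0,1\}$ and $R=\rho>2$. If $\rho$ is not an algebraic integer, then the Bernoulli convolution $\mu_B$ has a frame spectrum.

(b) Let $R=\rho I$ with $\rho$ transcendental, let $B\subset\bz^d$, and suppose that the IFS is separated. Then $\mu_B$ has a frame spectrum if and only if the vectors $\gamma_\theta$ with $m_B(\theta)=0$ span the orthogonal complement of the constants in $\bc^B$.
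\end{theorem}

In both cases the IFS is separated and (H2) holds. Let $\Pi_k$ be the conditional expectation with respect to the first $k$ digits, so that $\Pi_0=P_0$.

\begin{lemma}\label{lemPi}
In both cases, $\Pi_k\in\K_\alpha$ for all $k\ge0$ and all admissible $\alpha$. In case (b), also $\gamma\Pi_{k-1}\overline\gamma\in\K_\alpha$, where $\gamma(x)=e^{2\pi i\theta\cdot x_k}$, $k\ge1$ and $\theta\in\br^d$.
\end{lemma}

\begin{proof}
We first show that, for $v\in V$ and almost every $x\in X$ with $y=x+v\in X$, the points $x$ and $y$ differ in only finitely many digits.

In case (b), \eqref{eqv} holds for infinitely many $k$. It is an identity between Laurent polynomials in $\rho$ with coefficients in $\bq^d$. Letting $k\to\infty$, we see that $y_j-x_j$ is the coefficient of $\rho^{-j}$ in $v$. So it vanishes for large $j$.

In case (a), let $\delta$ be the length of the central gap of $X$. The gaps of a cylinder of level $k$ have length at most $\delta\rho^{-k}$. The convex hulls of different cylinders of level $k$ are at least $\delta\rho^{1-k}$ apart. By \eqref{eqdens}, the set $(Z_k+v)\cap X$ is $o(\rho^{-k})$-dense in $Z_k+v$. For large $k$ its gaps are therefore shorter than $\delta\rho^{1-k}$, so it lies in a single cylinder of level $k$. By \eqref{eqdens} and Lemma \ref{lemtr}(1), that cylinder equals $Z_k+v$. Hence $y^{(k)}=x^{(k)}$.

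Now let $G_k$ be the group of finite sums $\sum_{j>k}\rho^{-j}z_j$ with $z_j\in\bz^d$. We have $(B-B)\cap G_0=\{0\}$. In case (b) this holds by transcendence. In case (a) it holds because $1\in G_0$ would make $\rho$ an algebraic integer. So, for points that differ in finitely many digits, $x-y\in G_k$ if and only if their first $k$ digits agree.

Identify $L^2(\mu)$ with $\bc^{B^k}\otimes L^2(\mu)$ by splitting off the first $k$ digits. The function $1_{G_k}g_{n+k}$ is positive definite, and we have just shown that
$$T_{1_{G_k}g_{n+k}}=I\otimes T_{g_n}.$$
Proposition \ref{prT} and Lemma \ref{lemvac} give $\Pi_k=I\otimes P_0\in\K_\alpha$.

In case (b), the formula $\chi(\sum_j\rho^{-j}z_j)=e^{2\pi i\theta\cdot z_k}$ defines a character of $V$. For points that differ in finitely many digits, $\chi(x-y)=\gamma(x)\overline{\gamma(y)}$. So multiplying a positive definite function on $V$ by $\chi$ conjugates the associated operator by $\gamma$. This proves the last claim.
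\end{proof}

\begin{proof}[Proof of Theorem \ref{thex}]
Recall that $\lb<d$ by Lemma \ref{lemthin}, so that every $\alpha\in(\lb,d)$ is admissible.

(a) Put $t_n=\rho^n/2$ and $Q_n^\pm=e_{\pm t_n}\Pi_{n-1}\overline{e_{\pm t_n}}$ for $n\ge1$. These are projections of finite rank, and they lie in $\K_\alpha$ for every admissible $\alpha$. By Proposition \ref{prsyn}, it suffices to show that $P_0+\sum_n(Q_n^++Q_n^-)$ is bounded above and below. We compare it with the Haar decomposition $f_n=(\Pi_n-\Pi_{n-1})f$.

Let
$$r_n=(-1)^{x_n},\qquad\theta_j=\frac\pi{2\rho^j},\qquad\Theta_n=\sum_{j\ge1}\theta_jr_{n+j}.$$
Up to a unimodular function of the first $n-1$ digits, $e_{t_n}$ equals $r_ne^{-i\Theta_n}$. By the parallelogram law,
\begin{equation}\label{eqpar}
\|Q_n^+f\|^2+\|Q_n^-f\|^2=2\|\Pi_{n-1}(fr_n\cos\Theta_n)\|^2+2\|\Pi_{n-1}(fr_n\sin\Theta_n)\|^2.
\end{equation}
The martingale expansion of $e^{i\Theta_n}$ is $c+\sum_{j\ge1}\Delta_j$, where $c=\prod_{j\ge1}\cos\theta_j$ and
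$$\Delta_j=ir_{n+j}\sin\theta_j\,\exp\Big(i\sum_{l<j}\theta_lr_{n+l}\Big)\prod_{l>j}\cos\theta_l.$$
Thus $|\Delta_j|\le\theta_j$ and $\operatorname{Re}\Delta_1=0$. The mean of $\sin^2(\sum_{l<j}\theta_lr_{n+l})$ is $\frac12(1-\prod_{l<j}\cos2\theta_l)\le\frac12$. So $\|\operatorname{Re}\Delta_j\|\le\theta_j/\sqrt2$ for $j\ge2$.

Let $D$ be the real or the imaginary part of $\Delta_j$. The function $r_nD$ depends only on the digits $n,\dots,n+j$, and it has mean zero in the last of them. The conditional Cauchy--Schwarz inequality gives
$$\|\Pi_{n-1}(fr_nD)\|=\|\Pi_{n-1}(f_{n+j}r_nD)\|\le\|D\|\,\|f_{n+j}\|.$$
For the constant term we have $\|\Pi_{n-1}(fr_n)\|=\|f_n\|$. Since $\sum\theta_j<\infty$, Minkowski's inequality in $\ell^2$ shows that the sum of \eqref{eqpar} over $n$ is at most $C\|f\|^2$. It also gives
$$\Big(\sum_n\|\Pi_{n-1}(fr_n\cos\Theta_n)\|^2\Big)^{1/2}\ge\Big(c-\frac1{\sqrt2}\sum_{j\ge2}\theta_j\Big)\|f-P_0f\|.$$
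As $\rho>2$, Vi\`ete's product gives $c\ge2/\pi$, while $\sum_{j\ge2}\theta_j\le\pi/4$. Since $\frac2\pi-\frac\pi{4\sqrt2}>0.08$, the lower bound follows.

(b) Suppose that the spanning condition holds, and choose finitely many zeros $\theta$ of $m_B$ whose vectors $\gamma_\theta$ span. The sum $F$ of the projections onto these vectors is comparable to the projection onto the complement of the constants. For each $k\ge1$, the corresponding operators $\gamma\Pi_{k-1}\overline\gamma$ add up to $I\otimes F\otimes P_0$, with $F$ acting on the $k$th digit. This is comparable to $\Pi_k-\Pi_{k-1}$, uniformly in $k$. Lemma \ref{lemPi} and Proposition \ref{prsyn} now give a frame spectrum.

For the converse we adapt the dominated convergence argument of \cite{DLT,FSW}. If the condition fails, there is a unit vector $h\in\bc^B$, orthogonal to the constants, such that $H(\theta)=|\ip h{\gamma_\theta}|^2$ vanishes at every zero of $m_B$. Note that $H(0)=0$. By compactness of the torus, for every $\epsilon>0$ there is $C_\epsilon$ with
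$$H\le\epsilon+C_\epsilon H|m_B|^2.$$
Let $\Lambda$ be a Bessel spectrum with bound $M$. For the unit vectors $h_n(x)=h(x_n)$ we have
$$|\ip{h_n}{e_\lambda}|^2=H(\rho^{-n}\lambda)\,p_n(\lambda),\qquad p_n(\lambda)=\prod_{k\ne n}|m_B(\rho^{-k}\lambda)|^2.$$
Applying the Bessel inequality with $h$ replaced by each vector of an orthonormal basis of $\bc^B$ gives $\sum_\lambda p_n(\lambda)\le NM$. Hence
$$\sum_\lambda|\ip{h_n}{e_\lambda}|^2\le\epsilon NM+C_\epsilon\sum_\lambda H(\rho^{-n}\lambda)|\widehat\mu(\lambda)|^2.$$
The last sum tends to $0$ as $n\to\infty$, by dominated convergence. Since $\epsilon$ is arbitrary, $\Lambda$ has no lower frame bound.
\end{proof}

\begin{corollary}
Let $\mu_\rho$ be the Bernoulli convolution with $\rho>2$.
\begin{enumerate}
\item If $\rho$ is rational, then $\mu_\rho$ has a frame spectrum if and only if $\rho$ is not an odd integer.
\item For all $\rho$ outside a set of Hausdorff dimension zero, $\mu_\rho$ has no spectrum, but the Beurling dimensions of its frame spectra fill an interval $[\lb,\log_\rho2]$ with $0<\lb<\log_\rho2$.
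\end{enumerate}
\end{corollary}

\begin{proof}
By \cite{JP,Dai}, $\mu_\rho$ is spectral exactly when $\rho$ is an even integer. By \cite{DLT,FSW}, it has no frame spectrum when $\rho$ is an odd integer. With Theorem \ref{thex}(a), this gives (1). The Erd\H os--Kahane theorem (see \cite{Shm}) states that $\dim_F\mu_\rho>0$ for all $\rho$ outside a set of Hausdorff dimension zero. So (2) follows from Theorems \ref{thex}(a), \ref{thmain}(b) and \ref{thgen}(b).
\end{proof}

\begin{example}
Let $d=1$ and let $\rho$ be transcendental. If $B=\{0,\dots,N-1\}$ and $\rho>N$, the zeros $\theta=j/N$ satisfy the spanning condition, so $\mu_B$ has a frame spectrum. This contrasts with \cite{FW}, where frames are excluded when a power of $\rho$ is an integer not divisible by $N$. If $B=\{0,1,3\}$, then $m_B$ has no real zeros, so there is no frame spectrum when the IFS is separated.
\end{example}

\begin{remark}\label{remopen}
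The following points are not settled here.
\begin{enumerate}
\item If $\widehat\mu_B$ vanishes at infinity, we obtain the left endpoint of $\mathcal F$ only under the hypotheses of Theorem \ref{thmain}(b). In the remaining cases, which include touching pieces in dimension $d\ge2$, we have only Theorem \ref{thgen}.
\item The exponent $\lb$ is given by a variational formula. We have no closed expression for it when it is positive.
\item For algebraic integers $\rho$, Theorem \ref{thex} does not decide whether $\mu_\rho$ has a frame spectrum.
\item Our constructions give frames and not orthonormal bases. So they do not contain the results on spectra in \cite{AL,LW1,LW2}.
\end{enumerate}
\end{remark}

\end{document}
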